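\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}

\title{Jack Derangements from the Definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lindzey proved that summing a Jack character over the partitions without parts of size one gives, up to sign, a weighted count of colored derangements. We give a short proof that works directly from the definition of the Jack polynomials. Counting derangements with arbitrary lists of colors defines a linear operator on symmetric functions. This operator is triangular and self-adjoint, and the two sides of the theorem are two evaluations of one inner product.
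\end{abstract}

\section{Introduction}\label{sec:intro}

For $\alpha>0$, give the ring of symmetric functions in $x_1,x_2,\ldots$ the inner product $\langle p_\lambda,p_\mu\rangle:=\delta_{\lambda,\mu}\alpha^{\ell(\lambda)}z_\lambda$. The \emph{Jack polynomials} $J_\lambda$ are the basis determined by three conditions.
\begin{itemize}
\item \emph{Orthogonality:} $\langle J_\lambda,J_\mu\rangle=0$ for distinct $\lambda$ and $\mu$.
\item \emph{Triangularity:} $J_\lambda$ is a linear combination of the $m_\mu$ with $\mu\trianglelefteq\lambda$ in dominance order.
\item \emph{Normalization:} for $\lambda\vdash n$, the coefficient of $x_1\cdots x_n$ in $J_\lambda$ is $n!$.
\end{itemize}
Throughout, $\lambda\vdash n$ with $n\geq1$. The \emph{Jack characters} are the coefficients in the expansion $J_\lambda=\sum_{\mu\vdash n}\theta^\lambda_\alpha(\mu)p_\mu$. Each $\theta^\lambda_\alpha(\mu)$ is a polynomial in $\alpha$~\cite{KnopSahi}, and this is how it is defined for $\alpha\leq0$. Writing $\fp(\mu)$ for the number of parts of $\mu$ equal to $1$, the \emph{Jack derangement sum} is
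\[
\eta^\lambda_\alpha:=\sum_{\mu\vdash n,\ \fp(\mu)=0}\theta^\lambda_\alpha(\mu).
\]

At $\alpha=1$ and $\alpha=2$ these sums are the eigenvalues of the derangement graphs on permutations and on perfect matchings~\cite{GodsilMeagher}. For permutations, Renteln~\cite{Renteln07} found a recurrence, Ku and Wales~\cite{KuWales} determined the signs, and Ku and Wong~\cite{KuWong} compared the magnitudes. Lindzey~\cite{Lindzey} then gave one combinatorial formula for every $\alpha$, which we now state.

Let $\lambda'$ be the conjugate of $\lambda$, and let $[k]:=\{1,\ldots,k\}$. A \emph{colored permutation} of shape $\lambda$ is a pair $(c,\sigma)$, where $\sigma\in S_{\lambda_1}$ and $c$ gives each symbol $j\in[\lambda_1]$ a color $c_j\in[\lambda'_j]$ in such a way that $c$ is constant on each cycle of $\sigma$. Let $\mathcal S_\lambda$ be the set of these pairs. Let $\cyc(\sigma)$ be the number of cycles of $\sigma$, and let $\fp(c,\sigma)$ be the number of $j$ with $\sigma(j)=j$ and $c_j=1$. The pairs with $\fp(c,\sigma)=0$ are the \emph{colored derangements}, and the \emph{Jack derangement number} is
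\[
D^\lambda_\alpha:=\sum_{(c,\sigma)\in\mathcal S_\lambda,\ \fp(c,\sigma)=0}\alpha^{\lambda_1-\cyc(\sigma)}.
\]

\begin{theorem}[Lindzey {\cite[Theorem 1]{Lindzey}}]\label{thm:main}
For all $\lambda\vdash n$ and $\alpha\in\mathbb R$,
\[
\eta^\lambda_\alpha=(-1)^{n-\lambda_1}D^\lambda_\alpha.
\]
\end{theorem}

\noindent Keeping track of the fixed points takes no extra work, so we prove the following identity. Theorem~\ref{thm:main} is the case $t=-1$, with the usual convention $0^0=1$.

\begin{theorem}\label{thm:t}
For all $\lambda\vdash n$ and $\alpha,t\in\mathbb R$,
\[
\sum_{\mu\vdash n}\theta^\lambda_\alpha(\mu)(1+t)^{\fp(\mu)}
=t^{n-\lambda_1}\sum_{(c,\sigma)\in\mathcal S_\lambda}\alpha^{\lambda_1-\cyc(\sigma)}(1+t)^{\fp(c,\sigma)}.
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Lindzey}. It first expresses $\eta^\lambda_\alpha$ through shifted Jack polynomials, using the Cauchy identity, the Pieri rule and a formula of Okounkov and Olshanski~\cite{OO}. It evaluates those polynomials with the transversal identities of Alexandersson and F\'eray~\cite[Theorem 5.12]{AF} and of Filmus and Lindzey~\cite{FL}. It finishes with minors of hook products, finite differences and Poisson moments. Inclusion-exclusion can replace this last stage, as is done in~\cite{Lindzey} for $\alpha=1,2$, but the shortened argument still rests on shifted Jack polynomials and the Alexandersson--F\'eray theorem. That route also leads to Theorem~\ref{thm:t}, so our contribution is the proof and not the statement.

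The proof below needs none of these results, and no formula for norms, specializations or eigenvalues of Jack polynomials. For $\alpha>0$ it uses only the three defining conditions. The idea is to replace the color lists $[\lambda'_j]$ by arbitrary finite sets. Tuples of sets index the terms of a product of elementary symmetric functions, and weighting each term by its count of colored derangements defines an operator $T$. We show that $J_\lambda$ is an eigenvector of $T$ and compute $\langle J_\lambda,Tp_1^n\rangle$ in two ways.

Several of the ideas have precedents. Macdonald~\cite[Ch.~VI, \S\S2--4]{Macdonald} constructs his polynomials from a triangular operator whose self-adjointness is checked on a generating function, and we follow that pattern. Lemma~\ref{lem:tri} is the classical $0$--$1$ matrix argument for the triangularity of the elementary basis~\cite[Ch.~I, \S6]{Macdonald}, with weights added. The closest work in method is that of Nazarov and Sklyanin~\cite{NS} on limits of the Sekiguchi--Debiard operators. Our $T$ is a form of their operators with the roles of rows and columns exchanged, and the sums over partial injections in~\eqref{eq:rook} appear in~\cite[\S3.1]{NS}, where they come from a determinantal identity. We do not use their results. What we add is the definition of $T$ by color lists, which makes the colored derangement count a diagonal entry and reduces self-adjointness to a cancellation of signs.

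\subsection*{Organization}

Section~\ref{sec:prelim} records some immediate consequences of the definitions. Section~\ref{sec:lists} constructs $T$ and identifies the two sides of Theorem~\ref{thm:t}. Section~\ref{sec:operator} shows that $T$ is triangular and self-adjoint, and Section~\ref{sec:main} completes the proof. We end with a question.

\section{Preliminaries}\label{sec:prelim}

Our notation is that of~\cite[Ch.~I]{Macdonald}. In particular, $m_\mu$, $e_\mu$ and $p_\mu$ are the monomial, elementary and power sum bases, and $S_n$ has $n!/z_\mu$ elements of cycle type $\mu$. Let $\Lambda^n$ be the real vector space of homogeneous symmetric functions of degree $n$. Until the last step of Section~\ref{sec:main} we fix $t\in\mathbb R$ and $\alpha>0$, so the inner product is positive definite.

Let $V_\lambda$ be the span of the $m_\mu$ with $\mu\triangleleft\lambda$, that is, $\mu\trianglelefteq\lambda$ and $\mu\neq\lambda$. The $J_\mu$ with $\mu\triangleleft\lambda$ lie in $V_\lambda$, and they span it by counting dimensions. Also, $p_1^n$ is the only $p_\mu$ that contains $x_1\cdots x_n$, and it does so with coefficient $n!$, so $\theta^\lambda_\alpha(1^n)=1$. Hence
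\begin{equation}\label{eq:basic}
J_\lambda\perp V_\lambda\qquad\text{and}\qquad\langle J_\lambda,p_1^n\rangle=\alpha^nn!.
\end{equation}

Let $u=(u_1,\ldots,u_n)$ and $v=(v_1,\ldots,v_n)$ be indeterminates. Inner products of formal power series in $u$ and $v$ are taken coefficientwise. For $\nu\in\mathbb Z_{\geq0}^n$ put $e_\nu:=e_{\nu_1}\cdots e_{\nu_n}$, and let
\[
E(u):=\sum_{\nu\in\mathbb Z_{\geq0}^n}e_\nu u^\nu=\prod_{i\geq1}\prod_{j=1}^n(1+x_iu_j).
\]

\begin{proposition}\label{prop:hom}
The map $f\mapsto\langle f,E(v)\rangle$ is the algebra homomorphism that sends $p_r=\sum_{i\geq1}x_i^r$ to $-\alpha\sum_{i=1}^n(-v_i)^r$ for every $r\geq1$.
\end{proposition}
\begin{proof}
Put $q_r:=-\sum_{i=1}^n(-v_i)^r$ and $q_\mu:=q_{\mu_1}\cdots q_{\mu_{\ell(\mu)}}$. Taking the logarithm of the product gives $E(v)=\exp\big(\sum_{r\geq1}p_rq_r/r\big)=\sum_\mu p_\mu q_\mu/z_\mu$. Therefore $\langle p_\mu,E(v)\rangle=\alpha^{\ell(\mu)}q_\mu$.
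\end{proof}

\section{Color Lists and the Derangement Operator}\label{sec:lists}

A \emph{list assignment} is a tuple $L=(L_1,\ldots,L_n)$ of finite, possibly empty, sets of positive integers, whose elements we call colors. Its \emph{type} is $(|L_1|,\ldots,|L_n|)$, its monomial is $x^L:=\prod_j\prod_{i\in L_j}x_i$, and its \emph{weight} is
\begin{equation}\label{eq:w}
w(L):=\sum_{\sigma\in S_n}\ \prod_{C\in\sigma}\bigg(t\,\delta_{|C|,1}+\alpha^{|C|-1}\Big|\bigcap_{j\in C}L_j\Big|\bigg).
\end{equation}
Here $C$ runs over the cycles of $\sigma$, viewed as subsets of $[n]$. For $\nu\in\mathbb Z_{\geq0}^n$ we have
\[
e_\nu=\sum_{L\text{ of type }\nu}x^L,\qquad\text{and we set}\qquad f_\nu:=\sum_{L\text{ of type }\nu}w(L)\,x^L.
\]
Renaming the colors does not change $w(L)$, so $f_\nu$ is a symmetric function. We pad partitions of $n$ with zeros to length $n$, and define the linear \emph{derangement operator}
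\[
T:\Lambda^n\to\Lambda^n,\qquad Te_\nu:=f_\nu\quad\text{for all }\nu\vdash n.
\]
Let $L^\lambda:=([\lambda'_1],\ldots,[\lambda'_n])$ and $w_\lambda:=w(L^\lambda)$. Both sides of Theorem~\ref{thm:t} can be read off from~\eqref{eq:w}.

\begin{lemma}\label{lem:sides}
For all $\lambda\vdash n$,
\begin{align*}
w_\lambda&=t^{n-\lambda_1}\sum_{(c,\sigma)\in\mathcal S_\lambda}\alpha^{\lambda_1-\cyc(\sigma)}(1+t)^{\fp(c,\sigma)},\\
\langle J_\lambda,Tp_1^n\rangle&=\alpha^nn!\sum_{\mu\vdash n}\theta^\lambda_\alpha(\mu)(1+t)^{\fp(\mu)}.
\end{align*}
\end{lemma}
\begin{proof}
In $L^\lambda$ the symbols $j>\lambda_1$ have empty lists. A permutation contributes to~\eqref{eq:w} only if it fixes all of them, and then they give the factor $t^{n-\lambda_1}$. Every other cycle $C$ can be colored in $|\bigcap_{j\in C}L^\lambda_j|$ ways. Its factor counts each of these with weight $\alpha^{|C|-1}$, except that we count color $1$ on a singleton with weight $1+t$. This proves the first formula.

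For the second, $p_1^n=e_{1^n}$, and an assignment of type $1^n$ has the form $L_j=\{c_j\}$. Fix $\sigma$. The factor of a cycle $C$ depends only on the colors $c_j$ with $j\in C$. Multiplying it by $\prod_{j\in C}x_{c_j}$ and summing over these colors gives $(1+t)p_1$ if $|C|=1$, and $\alpha^{|C|-1}p_{|C|}$ otherwise. Thus
\[
Tp_1^n=\sum_{\mu\vdash n}\frac{n!}{z_\mu}\,\alpha^{n-\ell(\mu)}(1+t)^{\fp(\mu)}p_\mu.
\]
Now use $\langle J_\lambda,p_\mu\rangle=\alpha^{\ell(\mu)}z_\mu\theta^\lambda_\alpha(\mu)$.
\end{proof}

For example, take $n=3$ and $t=-1$. Then $Te_3=2m_{111}$ and $Te_{21}=-\alpha m_{21}$. Since
\[
J_{21}=(\alpha+2)e_{21}-3\alpha e_3=(\alpha+2)m_{21}+6m_{111}=p_1^3+(\alpha-1)p_2p_1-\alpha p_3,
\]
we get $TJ_{21}=-\alpha J_{21}$. The eigenvalue equals both $w_{21}$ and $\eta^{21}_\alpha$.

\section{Triangularity and Self-Adjointness}\label{sec:operator}

\begin{lemma}[Triangularity]\label{lem:tri}
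For all $\lambda\vdash n$, we have $TV_\lambda\subseteq V_\lambda$ and $(T-w_\lambda)J_\lambda\in V_\lambda$.
\end{lemma}
\begin{proof}
Suppose that $L$ has type $\lambda'$ and $x^L=x^\mu$ for a partition $\mu$. For every $k$,
\[
\mu_1+\cdots+\mu_k=\sum_j|L_j\cap[k]|\leq\sum_j\min(\lambda'_j,k)=\lambda_1+\cdots+\lambda_k.
\]
So $\mu\trianglelefteq\lambda$. Equality holds for $L=L^\lambda$, and only then, since equality at $k=\lambda'_j$ forces $L_j=[\lambda'_j]$. Hence, for every $\lambda\vdash n$,
\[
e_{\lambda'}\in m_\lambda+V_\lambda\qquad\text{and}\qquad Te_{\lambda'}\in w_\lambda m_\lambda+V_\lambda.
\]
By the first relation the $e_{\mu'}$ with $\mu\triangleleft\lambda$ span $V_\lambda$, and by the second $T$ maps them into $V_\lambda$. The two relations also give $(T-w_\lambda)e_{\lambda'}\in V_\lambda$. This proves the lemma, because $J_\lambda\in\mathbb Re_{\lambda'}+V_\lambda$.
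\end{proof}

\begin{lemma}[Self-Adjointness]\label{lem:adj}
For all $f,g\in\Lambda^n$, we have $\langle Tf,g\rangle=\langle f,Tg\rangle$.
\end{lemma}
\begin{proof}
Let $F(u):=\sum_{\nu\in\mathbb Z_{\geq0}^n}f_\nu u^\nu$. It is enough to show that $\langle F(u),E(v)\rangle$ is unchanged when $u$ and $v$ are exchanged. Indeed, the coefficients of $u^\nu v^\rho$ then give $\langle Te_\nu,e_\rho\rangle=\langle Te_\rho,e_\nu\rangle$ for all $\nu,\rho\vdash n$.

The product $E(u)$ enumerates all list assignments, with the factor $1+x_iu_j$ recording whether $i\in L_j$. Requiring $i\in\bigcap_{j\in C}L_j$ replaces this factor by $x_iu_j$ for each $j\in C$. Distinct cycles involve distinct lists, so~\eqref{eq:w} gives
\[
F(u)=E(u)\sum_{\sigma\in S_n}\prod_{C\in\sigma}\bigg(t\,\delta_{|C|,1}+\alpha^{|C|-1}\sum_{i\geq1}\prod_{j\in C}\frac{x_iu_j}{1+x_iu_j}\bigg).
\]
The sum over $i$ has the form $\sum_{i\geq1}\psi(x_i)$ for a series $\psi$ with $\psi(0)=0$. The homomorphism of Proposition~\ref{prop:hom} sends it to $-\alpha\sum_{i=1}^n\psi(-v_i)$. With $b_{ij}:=\alpha v_iu_j/(1-v_iu_j)$, we obtain
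\[
\langle F(u),E(v)\rangle=\langle E(u),E(v)\rangle\sum_{\sigma\in S_n}\prod_{C\in\sigma}\bigg(t\,\delta_{|C|,1}+(-1)^{|C|-1}\sum_{i=1}^n\prod_{j\in C}b_{ij}\bigg).
\]

Expand the product over the cycles. Each cycle selects an index $i\in[n]$, except that a singleton may select $t$ instead. Let $A\subseteq[n]$ be the union of the cycles that select an index, and record their indices in a map $c:A\to[n]$. The resulting term is
\[
\sgn(\sigma)\,t^{n-|A|}\prod_{j\in A}b_{c(j),j}.
\]
For given $A$ and $c$, the permutations $\sigma$ that occur are those that fix every symbol outside $A$ and preserve every fiber of $c$. They form the group $\prod_i\mathrm{Sym}(c^{-1}(i))$. If $c$ is injective, this group is trivial. Otherwise it contains a transposition, and its signs sum to zero. Therefore
\begin{equation}\label{eq:rook}
\langle F(u),E(v)\rangle=\langle E(u),E(v)\rangle\sum_{A\subseteq[n]}\ \sum_{\substack{c:A\to[n]\\ \text{injective}}}t^{n-|A|}\prod_{j\in A}b_{c(j),j}.
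\end{equation}
Exchanging $u$ and $v$ fixes $\langle E(u),E(v)\rangle$ and turns $b_{ij}$ into $b_{ji}$. This replaces the term of each partial injection by the term of its inverse, so~\eqref{eq:rook} is unchanged.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:t}}\label{sec:main}

\begin{proof}
Let $g:=(T-w_\lambda)J_\lambda$. By Lemma~\ref{lem:tri}, both $g$ and $(T-w_\lambda)g$ lie in $V_\lambda$. Lemma~\ref{lem:adj} and~\eqref{eq:basic} give
\[
\langle g,g\rangle=\langle J_\lambda,(T-w_\lambda)g\rangle=0.
\]
So $g=0$, that is, $TJ_\lambda=w_\lambda J_\lambda$. Using Lemma~\ref{lem:adj} and~\eqref{eq:basic} once more,
\[
\langle J_\lambda,Tp_1^n\rangle=\langle TJ_\lambda,p_1^n\rangle=\alpha^nn!\,w_\lambda.
\]
By Lemma~\ref{lem:sides}, dividing by $\alpha^nn!$ gives Theorem~\ref{thm:t} for all $\alpha>0$. Both of its sides are polynomials in $\alpha$, so it holds for all real $\alpha$. Setting $t=-1$ leaves only the terms without fixed points on each side, which is Theorem~\ref{thm:main}.
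\end{proof}

\section{Future Work and Open Questions}

Lindzey~\cite{Lindzey} proposes extending Theorem~\ref{thm:main} to Macdonald polynomials, and Thibon~\cite{Thibon} has recently related the Nazarov--Sklyanin operators to a deformed class product in that setting. The proof of Lemma~\ref{lem:tri} applies to any weight on list assignments that is invariant under renaming the colors. Is there a two-parameter version of~\eqref{eq:w}, given by statistics on colored permutations, for which Lemma~\ref{lem:adj} holds with Macdonald's inner product?

\end{document}
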